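# The Minimax Regret of Sparse Linear Contextual Bandits under Margin and Compatibility Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax regret of the high-dimensional linear contextual bandit under the conditions of Bastani and Bayati: bounded covariates, a margin condition, arm optimality and compatibility. Let the parameters be $s$-sparse in dimension $d\ge s^\kappa$, where $\kappa>1$, and let the horizon $T$ exceed a fixed polynomial in $s$ and $\log d$. Then the minimax regret is of order $s^2\log d+s\log T$. The lower bound shows that the factor $s^2$ in existing guarantees cannot be removed, even when the covariate distribution is known. The upper bound shows that this factor multiplies only $\log d$, and that no product of logarithms is needed. It is attained in polynomial time, with no assumption on signal strength, by an estimator that runs a Bregman iteration along the data stream. We also obtain the minimax rate for margin exponents below one, and the rate up to a factor $\log s$ when compatibility is assumed only for the optimal arm.

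## 1. Introduction

A physician choosing a dose, or a platform choosing an advertisement, acts on one individual at a time and sees only the outcome of the chosen action. Contextual bandits model such decisions. When covariates outnumber individuals, learning requires structure, and the most studied structure is a sparse linear reward.

Consider $K$ arms with unknown parameters $\theta^{(1)},\dots,\theta^{(K)}\in\mathbb R^d$. In round $t\in[T]$ the learner observes a covariate vector $X_t$, selects an arm $A_t$, and receives $Y_t=X_t'\theta^{(A_t)}+\epsilon_t$. The covariates are i.i.d., and the noise is i.i.d., $\sigma$-sub-Gaussian and independent of them. The expected cumulative regret is
$$R_T=\sum_{t=1}^T\mathbb E\Big[\max_kX_t'\theta^{(k)}-X_t'\theta^{(A_t)}\Big].$$

For fixed $d$, Goldenshluger and Zeevi [11] proved that the optimal regret is of order $\log T$ under a margin condition. Bastani and Bayati [2] extended their framework to high dimensions. Recall that a matrix $\Sigma$ satisfies the *compatibility condition* on $S$ with constant $\phi$ if
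$$\phi^2\|v_S\|_1^2\le |S|\,v'\Sigma v\qquad\text{whenever }\|v_{S^c}\|_1\le3\|v_S\|_1;\tag{1}$$
see [4]. The conditions of [2] are the following, with $\alpha=1$.

* **(B1)** $\|X_t\|_\infty\le1$, and $\|\theta^{(k)}\|_1\le b$ and $\|\theta^{(k)}\|_0\le s$ for every $k$.
* **(B2)** $\mathbb P(0<|X_t'(\theta^{(k)}-\theta^{(l)})|\le z)\le C_0z^\alpha$ for all $k\ne l$ and $z>0$.
* **(B3)** Each arm $k$ is of one of two types. For the first type, the event $U_k$ that arm $k$ beats all other arms by more than $h$ has probability at least $p_*$, and $\mathbb E[X_tX_t'\mid U_k]$ satisfies (1) on the support of $\theta^{(k)}$. An arm of the second type trails the best arm by more than $h$ almost surely.

The minimax regret of this model has remained unknown. We show that it is
$$\Theta\big(s^2\log d+s\log T\big).$$
As in Liu and Song [15], we first study estimation from a data stream and then turn to arm selection.

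### 1.1. Sequential Sparse Regression

Liu and Song [15] observed that the Lasso, although optimal for each fixed sample size, has suboptimal *cumulative* error. It pays for its bias at every scale of $t$, which produces a term $\log d\log T$. They avoid this by thresholding the Lasso and refitting, so that each nonzero coefficient is charged only until it is detected. Their argument needs an $\ell_\infty$ error bound, and hence a bound on the row sums of the inverse covariance matrix. Condition (1) gives no comparable coordinatewise control. Exponential weights yield additive bounds for prediction error [9], but are not known to run in polynomial time.

**Our contributions.** We introduce the *Bregman–Lasso* estimator, which adds the residuals of earlier estimates back to the response. Adding back residuals is the Bregman iteration of [18], which has been analysed statistically on a fixed sample in [19]. We perform one iteration each time the sample size quadruples, and recompute the residuals on the new data. Theorem 2 shows that, under compatibility on the true support alone, the cumulative squared error at any fixed covariate vector is $O(s^2\log d+s\log T)$.

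### 1.2. Sparse Linear Contextual Bandits

The regret bound of [2] is $O(s^2(\log d+\log T)^2)$. Wang, Wei and Yao [21] obtained $O(s^2(s+\log d)\log T)$. In the related model where all arms share one parameter, bounds of order $s^2\log(dT)\log T$ appear in [7, 13, 14]. Among these, Lee, Hwang and Oh [13] make the weakest assumption, compatibility for the features of the optimal arm, and pay an additional initial cost of order $s^4\log(dT)$. Ariu, Abe and Proutière [1] obtain bounds additive in $\log d$ and $\log T$ when the nonzero coefficients are bounded away from zero.

Liu and Song [15] assume log-concave, sub-Gaussian covariates and bounded row sums of certain inverse covariance matrices. They prove an upper bound $O(s\log s\,\log(dT))$ and a lower bound $\Omega(s\log(dT))$. The earlier lower bound of [14] is $\Omega(\log d+\log T)$. To our knowledge, no lower bound superlinear in $s$ was known. The factor $s^2$ enters the analyses of the general model through Hölder's inequality, so it could have been an artefact of the proofs.

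**Our contributions.** First, Theorem 6 shows that the factor $s^2$ is real. Every rule has worst-case regret $\Omega(s^2\log d+s\log T)$ under (B1)–(B3). Consequently, the nearly linear dependence on $s$ in [15] cannot hold without distributional assumptions beyond the margin condition.

Second, Theorem 3 and Corollary 4 give a polynomial-time algorithm with regret $O(s^2\log d+s\log T)$, for all $s$, $d$ and $T$. Together these results determine the minimax rate (Corollary 7).

Third, the results cover the shared-parameter model and all margin exponents $\alpha\in(0,1]$. Under the assumptions of [13], the upper bound loses only a factor $\log s$ (Corollary 5). For $\alpha<1$, our lower bound shows that the term $s^{1+\alpha}(\log d)^{(1+\alpha)/2}T^{(1-\alpha)/2}$ in [13] is optimal in $s$ as well.

### 1.3. Organization and Notation

Section 2 treats sequential regression, Section 3 treats the bandit problem, and Section 4 concludes. The remaining proofs are in the appendices.

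We write $v_S$ for the vector $v$ with its coordinates outside $S$ set to zero, and $\mathbb R^S$ for the vectors supported on $S$. For a positive semidefinite matrix $\Sigma$, let $\|v\|_\Sigma^2=v'\Sigma v$. The largest absolute entry of a matrix is $\|\cdot\|_{\max}$, and $\mathbb I$ is the identity matrix. Constants $C$ may change from line to line. Throughout, $d\ge s\ge2$, $T\ge2$, and
$$\ell:=\log(2d)+s^{-1}\log T .$$
Thus $s^2\ell$ is the target rate, $\ell\ge1$, and $\log T\le s\ell$.

## 2. Sequential Sparse Regression

We use a form of compatibility that is preserved under direct sums.

**Definition 1.** A positive semidefinite matrix $\Sigma$ is *$(S,\Gamma)$-compatible* if
$$\|v_S\|_1\le\Gamma\|v\|_\Sigma+\tfrac13\|v_{S^c}\|_1\qquad\text{for all }v\in\mathbb R^d.$$

Condition (1) implies this with $\Gamma=\sqrt{|S|}/\phi$, because the inequality is automatic outside the cone in (1).

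**Assumption 1.** The pairs $(Z_t,Y_t)$ are i.i.d., with $Y_t=Z_t'\theta+\epsilon_t$, $\|Z_t\|_\infty\le1$, and $\mathbb E[e^{z\epsilon_t}\mid Z_t]\le e^{\sigma^2z^2/2}$ for all $z\in\mathbb R$. The support $S$ of $\theta$ has at most $s$ elements. The matrix $\Sigma=\mathbb E[Z_tZ_t']$ is $(S,\Gamma)$-compatible for a known $\Gamma\ge\sqrt s$.

### 2.1. The Lasso for a Fixed Sample

Given $n$ observations $(\mathbf Z,\mathbf Y)$, let $\hat\Sigma=\mathbf Z'\mathbf Z/n$. The Lasso $\check\theta$ minimizes $\frac1{2n}\|\mathbf Y-\mathbf Z\beta\|_2^2+\lambda\|\beta\|_1$.

**Lemma 1.** *Under Assumption 1, let $n\ge2^{17}\Gamma^4\ell$ and $\lambda=36\sigma\sqrt{\ell/n}$. With probability at least $1-2T^{-3}$,*
$$\|v_S\|_1\le2\Gamma\|v\|_{\hat\Sigma}+\tfrac12\|v_{S^c}\|_1\quad\text{for all }v,\tag{2}$$
$$\|\check\theta-\theta\|_1\le11\Gamma^2\lambda.\tag{3}$$

*Proof.* See Appendix A.

The confidence level enters $\ell$ through $s^{-1}\log T$ rather than $\log T$. This phenomenon is known from [3]. We give a short proof that covers our design and noise.

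### 2.2. The Bregman–Lasso Estimator

Divide the stream into consecutive *epochs* $m=1,2,\dots$ of lengths $n_m$, with data $(\mathbf Z_m,\mathbf Y_m)$. Set
$$n_m=4^{m-1}\lceil2^{17}\Gamma^4\ell\rceil,\qquad\lambda_m=36\sigma\sqrt{\ell/n_m},\qquad\rho_m=11\Gamma^2\lambda_m,\qquad L=\lceil\log_2(22\Gamma^2)\rceil .$$
For $r\ge0$, *phase* $r$ consists of the epochs $rL<m\le(r+1)L$.

**Definition 2.** At the end of epoch $m$ in phase $r$, the Bregman–Lasso estimator $\hat\theta_m$ is computed as follows.

1. Compute the Lasso $\check\theta_m$ from $(\mathbf Z_m,\mathbf Y_m)$ with penalty $\lambda_m$. Put $F_0=\emptyset$ and, for $r\ge1$, $F_r=\{j:|(\check\theta_{rL})_j|>\rho_{rL}\}$. Let $Q_m$ be the projection onto the orthogonal complement of the columns of $\mathbf Z_m$ indexed by $F_r$.
2. Form the modified response
$$\tilde{\mathbf Y}_m=\mathbf Y_m+\sum_{rL<i<m}2^{i-m}(\mathbf Y_m-\mathbf Z_m\beta_i).$$
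Let $\beta_m$ minimize
$$\frac1{2n_m}\|Q_m(\tilde{\mathbf Y}_m-\mathbf Z_m\beta)\|_2^2+\lambda_m\|\beta\|_1$$
over all $\beta\in\mathbb R^{F_r^c}$ with $\|\beta-(\check\theta_m)_{F_r^c}\|_1\le\rho_m$.
3. Set $\hat\theta_m=\beta_m+a_m$, where $a_m\in\mathbb R^{F_r}$ minimizes $\|\mathbf Y_m-\mathbf Z_m(\beta_m+a)\|_2$.

Each epoch requires two convex quadratic programs and one least-squares fit. Leaving large coefficients unpenalized is familiar from [21, 22].

### 2.3. Cumulative Error of the Bregman–Lasso

Let $M\le\log T$ be the number of epochs completed within $T$ observations.

**Theorem 2.** *Under Assumption 1, there are events $\mathcal G_1\supseteq\dots\supseteq\mathcal G_M$ with $\mathbb P(\mathcal G_M^c)\le2T^{-2}$, and decompositions $\hat\theta_m-\theta=v_m+\xi_m$ on $\mathcal G_m$, with the following properties. The objects $\mathcal G_m$, $v_m$ and $\xi_m$ are determined by the first $m$ epochs. For an absolute constant $C$,*
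$$\sum_{m=1}^Mn_m\,\mathbb E\big[\|v_m\|_1^2\mathbf 1_{\mathcal G_m}\big]\le C\sigma^2\Gamma^4\ell .\tag{4}$$
*For every fixed $x\in[-1,1]^d$ and $y>0$,*
$$\mathbb P\big(|x'\xi_m|\ge y,\ \mathcal G_m\big)\le2\exp\Big(-\frac{n_my^2}{8\sigma^2\Gamma^2}\Big).\tag{5}$$
*Consequently, if $\hat\theta^{(t)}$ is the latest estimate available at time $t$ (zero initially), then*
$$\sup_{\|x\|_\infty\le1}\sum_{t=1}^T\mathbb E\big[(x'(\hat\theta^{(t)}-\theta))^2\wedge1\big]\le C(\sigma^2\vee1)\Gamma^4\ell .$$

*Proof.* See Appendix B.

The Lasso bound (3) controls each term of a sum such as (4) by $C\sigma^2\Gamma^4\ell$. Theorem 2 controls the whole sum by the same quantity.

The mechanism is easiest to see without noise, with $\hat\Sigma=\Sigma$, in phase $0$. Put $u_m=(\beta_m-\theta)/\lambda_m$ and $W_m=\sum_{i\le m}u_i$. Optimality of $\beta_m$ gives
$$W_m'\Sigma u_m+\operatorname{sgn}(\theta)'u_m+\|(u_m)_{S^c}\|_1\le0.$$
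The first term telescopes and the second is linear. Compatibility therefore has to be used only once, on the sum $W_m$, and yields
$$\tfrac12\|W_m\|_\Sigma^2+\tfrac12\sum_{i\le m}\|u_i\|_\Sigma^2\le\Gamma\|W_m\|_\Sigma .$$
Hence $\sum_i\|u_i\|_\Sigma^2\le\Gamma^2$. Such telescoping is classical for augmented Lagrangian and Bregman methods [5, 20].

Two further points arise with noise. Because old residuals are recomputed on new data, the noise does not accumulate over epochs. Because the sets $F_r$ are refitted by least squares, the noise on detected coefficients can be bounded pointwise, as in (5). This turns $s^2\log T$ into $s\log T$. The iteration restarts in each phase, and Lemma 9 shows that all restarts together cost no more than two.

## 3. Sparse Linear Contextual Bandits

We work in the shared-parameter model, which contains the model of Section 1. In round $t$ the learner observes features $\mathbf X_t=(X_{t,1},\dots,X_{t,K})$, i.i.d. over $t$, and receives $Y_t=X_{t,A_t}'\theta+\epsilon_t$. The noise is as in Section 1. A rule may use the past observations, the current features and independent randomization.

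Let $A_t^*$ be an optimal arm, and let $\Delta_{t,k}=(X_{t,A_t^*}-X_{t,k})'\theta$ be the gap of arm $k$. Let $\Delta_t=\min_{k\ne A_t^*}\Delta_{t,k}$. Then $R_T=\sum_t\mathbb E\Delta_{t,A_t}$. We write $S$ for the support of $\theta$.

**Assumption 2.** $\|X_{t,k}\|_\infty\le1$ for all $k$, $\|\theta\|_0\le s$, and $\|\theta\|_1\le b$ with $b\ge1$.

**Assumption 3.** For some $\alpha\in(0,1]$ and $C_0\ge1$, we have $\mathbb P(0<\Delta_{t,k}\le z)\le C_0z^\alpha$ for all $k$ and $z>0$.

**Assumption 4.** For some $h,\phi\in(0,1]$, the matrix $\Sigma_h=\mathbb E[X_{t,A_t^*}X_{t,A_t^*}'\mathbf 1\{\Delta_t>h\}]$ is $(S,\Gamma)$-compatible with $\Gamma=\sqrt s/\phi$.

### 3.1. A Two-Stage Algorithm

The first stage produces a rough estimate, which is used to rule out clearly inferior arms, as in [2, 11]. The second stage acts greedily among the remaining arms.

Let $w_i=2^{-i}b$, and let $I$ be the least integer with $w_I\le h/4$. Put
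$$N_i=\big\lceil K^2\Gamma^4\ell\max\{2^{17},(396\sigma/w_i)^2\}\big\rceil.$$
Given an estimate $\vartheta_i$, starting from $\vartheta_0=0$, define the candidate set
$$\mathcal K_i(\mathbf X_t)=\{k:\ X_{t,k}'\vartheta_i\ge\max_lX_{t,l}'\vartheta_i-2w_i\}.$$

**Definition 3.** The algorithm runs the following stages until $T$ rounds have elapsed.

* **Stage 1 (elimination).** For $i=1,\dots,I$, play $N_i$ rounds, choosing $A_t$ uniformly from $\mathcal K_{i-1}(\mathbf X_t)$. Let $\vartheta_i$ be the Lasso computed from these rounds with penalty $36\sigma\sqrt{\ell/N_i}$.
* **Stage 2 (Bregman–Lasso).** Run the estimator of Definition 2 on the stream
$$\big(X_{t,A_t},\,Y_t\big)\,\mathbf 1\{|\mathcal K_I(\mathbf X_t)|=1\}.$$
During epoch $m+1$, play the arm in $\mathcal K_I(\mathbf X_t)$ that maximizes $X_{t,k}'\hat\theta_m$, where $\hat\theta_0=\vartheta_I$.

Stage 2 learns only from rounds with a single candidate. In those rounds the action does not depend on $\hat\theta_m$, so the stream is i.i.d. given Stage 1.

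### 3.2. Minimax Optimality

We first state the upper bound.

**Theorem 3.** *Under Assumptions 2–4, the algorithm of Definition 3 satisfies*
$$R_T\le C\,(s^2\log d+s\log T)^{(1+\alpha)/2}\,T^{(1-\alpha)/2},\tag{6}$$
*where $C$ depends only on $K,b,\sigma,C_0,\phi,h$. If $\alpha=1$, then*
$$R_T\le C'\log(2/h)\,(s^2\log d+s\log T),$$
*where $C'$ depends only on $K,b,\sigma,C_0,\phi$.*

*Proof.* See Section 3.3.

**Corollary 4.** *Under (B1)–(B3), there is a polynomial-time rule satisfying (6), with $C$ depending only on $K,b,\sigma,C_0,\phi,h,p_*$.*

The dependence on $h$ in Theorem 3 is mild enough to cover the setting of [13], where no separated region is assumed.

**Corollary 5.** *Suppose that Assumption 2 holds, that $\mathbb P(\Delta_t\le z)\le C_0z$ for all $z>0$, and that $\mathbb E[X_{t,A_t^*}X_{t,A_t^*}']$ satisfies (1) on $S$. Then the algorithm of Definition 3, run with $\phi/2$ in place of $\phi$ and with $h=\phi^2/(64C_0s)$, has regret*
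$$R_T\le C(\log s)(s^2\log d+s\log T).$$

*Proofs of Corollaries 4 and 5.* See Appendix C.

For the lower bound, fix $b\ge2$, $C_0\ge2$, $h\le1/4$, $p_*\le1/4$ and $\phi\le1/8$. Let $\mathcal P_\alpha(s,d)$ be the class of two-armed instances that satisfy (B1)–(B3) with these constants and have $N(0,\sigma^2)$ noise.

**Theorem 6.** *Let $\alpha\in(0,1]$ and $\kappa>1$. There is a constant $C$, depending only on $\sigma,\alpha,\kappa$, such that the following holds whenever*
$$d\ge s^\kappa,\qquad T\ge C(s^2\log d)^{1+2/\alpha}.\tag{7}$$
*For every rule, even one that knows the covariate distribution:*

1. $\sup_{\mathcal P_\alpha(s,d)}R_T\ge C^{-1}(s^2\log d)^{(1+\alpha)/2}\,T^{(1-\alpha)/2}$;
2. *if $\alpha=1$, then $\sup_{\mathcal P_1(s,d)}R_T\ge C^{-1}s\log T$.*

*If $\kappa>2$, both bounds hold on the subclass in which $\mathbb E[X_tX_t'\mid U_k]\succeq\mathbb I/7$ for $k=1,2$.*

*Proof.* See Appendix D.

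**Remark 1.** The margin condition limits how many covariates lie near the decision boundary, but not where on the boundary they lie. We place them in the direction $(1,\dots,1)$. Choosing the right arm then requires the sign of a sum of $s-1$ weak coefficients, and such a sum cannot be estimated more accurately than $s\sqrt{\log d/T}$. For well-conditioned designs and $d\gg s^2$, this is the known difficulty of estimating dense linear functionals [6, 8]. For $\kappa\le2$ we construct a singular but compatible design from a binary linear code.

**Remark 2.** The instances in the proof have $\theta^{(1)}=0$. Taking $X_{t,1}=0$ and $X_{t,2}=X_t$ turns them into shared-parameter instances. These satisfy Assumptions 2–4 and, for $\alpha=1$, the hypotheses of Corollary 5. So Theorem 6 applies in those settings too.

Corollary 4 and Theorem 6 together give the minimax rate.

**Corollary 7.** *Suppose that (7) holds. Then*
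$$\inf_{\text{rules}}\ \sup_{\mathcal P_1(s,d)}R_T\ \asymp\ s^2\log d+s\log T .$$
*If $\alpha<1$ and also $T\le d^s$, then*
$$\inf_{\text{rules}}\ \sup_{\mathcal P_\alpha(s,d)}R_T\ \asymp\ (s^2\log d)^{(1+\alpha)/2}\,T^{(1-\alpha)/2}.$$
*The implied constants do not depend on $s,d,T$, and both rates are attained in polynomial time.*

### 3.3. Proof of Theorem 3

Every round has regret at most $2b$. If $\|\vartheta_i-\theta\|_1\le w_i$, then
$$\mathcal K_i(\mathbf X_t)\text{ contains every optimal arm, and only arms with }\Delta_{t,k}\le4w_i.\tag{8}$$

**Stage 1.** We have $\|\vartheta_0-\theta\|_1\le w_0$. Suppose that $\|\vartheta_{i-1}-\theta\|_1\le w_{i-1}$, and condition on the earlier rounds. The $N_i$ observations at level $i$ are i.i.d. By (8), their second moment matrix dominates $\Sigma_h/K$, so it is $(S,\sqrt K\Gamma)$-compatible. Lemma 1 then gives $\|\vartheta_i-\theta\|_1\le w_i$ with probability at least $1-2T^{-3}$. Hence all completed levels succeed, except on an event of probability at most $2T^{-2}$. That event contributes at most $4b$ to the regret.

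Stage 1 lasts at most $Cs^2\ell$ rounds, with $C$ depending on $h$. For $\alpha=1$ we can say more. By (8) and Assumption 3, level $i$ has regret at most $N_iKC_0(4w_{i-1})^2\le C's^2\ell$. There are $I\le\log_2(8b/h)$ levels.

**Stage 2.** Condition on a successful Stage 1. By (8), $\mathcal K_I(\mathbf X_t)=\{A_t^*\}$ whenever $\Delta_t>h$. The stream is therefore i.i.d., and its second moment matrix dominates $\Sigma_h$. So Assumption 1 holds and Theorem 2 applies. The first epoch lasts at most $Cs^2\ell$ rounds, and the event $\mathcal G_M^c$ contributes at most $4b$.

Let $t$ lie in epoch $m+1$ with $m\ge1$, and put $x_k=(X_{t,k}-X_{t,A_t^*})/2\in[-1,1]^d$. Since $A_t^*$ is a candidate, on $\mathcal G_m\cap\{A_t=k\}$ we have
$$\Delta_{t,k}\le2x_k'(\hat\theta_m-\theta)\le2\|v_m\|_1+2|x_k'\xi_m|.$$
Thus either $\Delta_{t,k}\le4\|v_m\|_1$ or $|x_k'\xi_m|\ge\Delta_{t,k}/4$. The features $\mathbf X_t$ are independent of the first $m$ epochs. We use Assumption 3 in the first case, and (5) conditionally on $\mathbf X_t$ in the second. With $y_m^2=128\sigma^2\Gamma^2/n_m$, this gives
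$$\mathbb E[\Delta_{t,A_t}\mathbf 1_{\mathcal G_m}]\le KC_0\,\mathbb E\big[(4\|v_m\|_1)^{1+\alpha}\mathbf 1_{\mathcal G_m}\big]+2\sum_k\mathbb E\big[\Delta_{t,k}e^{-\Delta_{t,k}^2/y_m^2}\big].$$
By Assumption 3, each expectation in the last sum is at most $\sum_{i\ge1}C_0(iy_m)^{1+\alpha}e^{-(i-1)^2}$. Therefore
$$\mathbb E[\Delta_{t,A_t}\mathbf 1_{\mathcal G_m}]\le Ce_m^{(1+\alpha)/2},\qquad\text{where }e_m:=\mathbb E[\|v_m\|_1^2\mathbf 1_{\mathcal G_m}]+y_m^2 .$$
By (4) and $M\le s\ell$, we have $\sum_mn_me_m\le Cs^2\ell$. Epoch $m+1$ has $4n_m$ rounds, and $\sum_{m\le M}n_m\le T$. By Hölder's inequality, the epochs after the first contribute at most
$$C\sum_{m\le M}n_me_m^{(1+\alpha)/2}\le C(s^2\ell)^{(1+\alpha)/2}T^{(1-\alpha)/2}.$$
No constant in Stage 2 depends on $h$. Finally, $\min\{T,s^2\ell\}\le(s^2\ell)^{(1+\alpha)/2}T^{(1-\alpha)/2}$, so the initial rounds also obey (6). ∎

## 4. Conclusion

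Under the margin and compatibility conditions, the minimax regret of the sparse linear contextual bandit is of order $s^2\log d+s\log T$, and it is attained in polynomial time. The two terms have different sources. The first is the cost of undetected coefficients whose effects add up near the decision boundary. The second is the parametric cost of estimating the detected ones.

Several questions remain. We have not determined the rate for horizons shorter than those in (7), or the optimal dependence on $K$. We do not know whether the factor $\log s$ in Corollary 5 is necessary. The algorithm is tuned with $s$, $T$ and the constants of the class, and we have not optimized its numerical constants.

## References

1. Ariu, K., Abe, K. and Proutière, A. (2022). Thresholded Lasso bandit. *ICML*.
2. Bastani, H. and Bayati, M. (2020). Online decision making with high-dimensional covariates. *Oper. Res.* 68, 276–294.
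3. Bellec, P. C., Lecué, G. and Tsybakov, A. B. (2018). Slope meets Lasso: improved oracle bounds and optimality. *Ann. Statist.* 46, 3603–3642.
4. Bühlmann, P. and van de Geer, S. (2011). *Statistics for High-Dimensional Data*. Springer.
5. Burger, M., Resmerita, E. and He, L. (2007). Error estimation for Bregman iterations and inverse scale space methods in image restoration. *Computing* 81, 109–135.
6. Cai, T. T. and Guo, Z. (2017). Confidence intervals for high-dimensional linear regression: minimax rates and adaptivity. *Ann. Statist.* 45, 615–646.
7. Chakraborty, S., Roy, S. and Tewari, A. (2023). Thompson sampling for high-dimensional sparse linear contextual bandits. *ICML*.
8. Collier, O., Comminges, L. and Tsybakov, A. B. (2017). Minimax estimation of linear and quadratic functionals on sparsity classes. *Ann. Statist.* 45, 923–958.
9. Gerchinovitz, S. (2013). Sparsity regret bounds for individual sequences in online linear regression. *J. Mach. Learn. Res.* 14, 729–769.
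10. Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli* 1, 59–79.
11. Goldenshluger, A. and Zeevi, A. (2013). A linear response bandit problem. *Stoch. Syst.* 3, 230–261.
12. Ingster, Yu. I., Tsybakov, A. B. and Verzelen, N. (2010). Detection boundary in sparse regression. *Electron. J. Stat.* 4, 1476–1526.
13. Lee, H., Hwang, T. and Oh, M. (2025). Lasso bandit with compatibility condition on optimal arm. *ICLR*; arXiv:2406.00823.
14. Li, K., Yang, Y. and Narisetty, N. N. (2021). Regret lower bound and optimal algorithm for high-dimensional contextual linear bandit. *Electron. J. Stat.* 15; arXiv:2109.11612.
15. Liu, J. and Song, Y. (2025). Minimax rate-optimal algorithms for high-dimensional stochastic linear bandits. arXiv:2505.17400.
16. MacWilliams, F. J. and Sloane, N. J. A. (1977). *The Theory of Error-Correcting Codes*. North-Holland.
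17. Oliveira, R. I. (2016). The lower tail of random quadratic forms with applications to ordinary least squares. *Probab. Theory Related Fields* 166, 1175–1194.
18. Osher, S., Burger, M., Goldfarb, D., Xu, J. and Yin, W. (2005). An iterative regularization method for total variation-based image restoration. *Multiscale Model. Simul.* 4, 460–489.
19. Osher, S., Ruan, F., Xiong, J., Yao, Y. and Yin, W. (2016). Sparse recovery via differential inclusions. *Appl. Comput. Harmon. Anal.* 41, 436–469.
20. Rockafellar, R. T. (1976). Augmented Lagrangians and applications of the proximal point algorithm in convex programming. *Math. Oper. Res.* 1, 97–116.
21. Wang, X., Wei, M. M. and Yao, T. (2018). Minimax concave penalized multi-armed bandit model with high-dimensional covariates. *ICML*.
22. Zhang, T. (2010). Analysis of multi-stage convex relaxation for sparse regularization. *J. Mach. Learn. Res.* 11, 1081–1107.

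## Appendix A. Fixed-Sample Analysis

**Lemma 8.** *Let $\mathbf Z$ be a fixed $n\times d$ matrix whose columns have norm at most $\sqrt n$. Let $\epsilon\in\mathbb R^n$ have independent $\sigma$-sub-Gaussian entries, and let $B\subseteq[d]$. Put $\mu=3\sigma\sqrt{\ell/n}$. There is a random variable $\tau\ge0$ with $\mathbb E\exp(n\tau^2/(8\sigma^2))\le e^{|B|+1}$ such that*
$$|\epsilon'\mathbf Zv|/n\le\mu\|v_{B^c}\|_1+\tau\|\mathbf Zv\|_2/\sqrt n\qquad\text{for all }v.$$

*Proof.* Let $P_J$ be the projection onto the span of the columns in $J$. Choose $\hat J\supseteq B$ to maximize $\|P_J\epsilon\|_2^2-n\mu^2|J\setminus B|$, and put $\tau=\|P_{\hat J}\epsilon\|_2/\sqrt n$.

Adding a column $z_j$ to $\hat J$ increases $\|P_{\hat J}\epsilon\|_2^2$ by at least $(z_j'(\mathbb I-P_{\hat J})\epsilon)^2/n$. By maximality, $|z_j'(\mathbb I-P_{\hat J})\epsilon|\le n\mu$ for every $j$. This inner product vanishes for $j\in B$. Splitting $\epsilon=P_{\hat J}\epsilon+(\mathbb I-P_{\hat J})\epsilon$ gives the displayed inequality.

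Comparison with $J=B$ gives $\|P_{\hat J}\epsilon\|_2^2\ge n\mu^2|\hat J\setminus B|$. Hence
$$n\tau^2\le2\|P_{\hat J}\epsilon\|_2^2-n\mu^2|\hat J\setminus B|.$$
For fixed $J$ and an independent standard Gaussian vector $g$,
$$\mathbb Ee^{\|P_J\epsilon\|_2^2/(4\sigma^2)}=\mathbb Ee^{g'P_J\epsilon/(\sqrt2\sigma)}\le\mathbb Ee^{\|P_Jg\|_2^2/4}\le2^{|J|/2}.$$
Since $n\mu^2/(8\sigma^2)\ge\log(2d)$, summing over $J\supseteq B$ gives
$$\mathbb Ee^{n\tau^2/(8\sigma^2)}\le2^{|B|/2}\big(1+\sqrt2/(2d)\big)^d\le e^{|B|+1}.\qquad∎$$

**Proof of Lemma 1.** *Step 1: the design.* We use Maurey's sampling argument, as in [17]. Let $k=\lceil324\Gamma^2\rceil$. Let $\mathcal V$ be the set of averages of $k$ signed coordinate vectors, so that $|\mathcal V|\le(2d)^k$. For $V\in\mathcal V$ we have $(Z_t'V)^2\in[0,1]$, and hence $\mathbb Ee^{-(Z_t'V)^2}\le e^{-\|V\|_\Sigma^2/2}$. By Markov's inequality and a union bound, with probability at least $1-T^{-3}$,
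$$\|V\|_{\hat\Sigma}^2\ge\tfrac12\|V\|_\Sigma^2-\frac{k\log(2d)+3\log T}n\ge\tfrac12\|V\|_\Sigma^2-\frac1{324\Gamma^2}\qquad\text{for all }V\in\mathcal V.$$

Given $v$ with $\|v\|_1=1$, let $V$ be the average of $k$ independent vectors, each equal to $\operatorname{sgn}(v_j)e_j$ with probability $|v_j|$. Then $\mathbb E\|V\|_\Sigma^2\ge\|v\|_\Sigma^2$ and $\mathbb E\|V\|_{\hat\Sigma}^2\le\|v\|_{\hat\Sigma}^2+1/k$. Averaging the last display over $V$ and rescaling gives
$$\|v\|_\Sigma\le\sqrt2\|v\|_{\hat\Sigma}+\|v\|_1/(9\Gamma)\qquad\text{for all }v.$$
Substituting this into Definition 1 yields $\frac89\|v_S\|_1\le\sqrt2\Gamma\|v\|_{\hat\Sigma}+\frac49\|v_{S^c}\|_1$, which implies (2).

*Step 2: the error.* Apply Lemma 8 conditionally on $\mathbf Z$, with $B=\emptyset$. Here $\mu=\lambda/12$. With probability at least $1-T^{-3}$,
$$n\tau^2\le8\sigma^2(1+3\log T)\le32\sigma^2\Gamma^2\ell,$$
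so $\tau\le\Gamma\lambda/6$. Put $\delta=\check\theta-\theta$. The first-order condition for the Lasso gives
$$\|\delta\|_{\hat\Sigma}^2\le\epsilon'\mathbf Z\delta/n+\lambda(\|\delta_S\|_1-\|\delta_{S^c}\|_1)\le\tau\|\delta\|_{\hat\Sigma}+\tfrac{13}{12}\lambda\|\delta_S\|_1-\tfrac{11}{12}\lambda\|\delta_{S^c}\|_1 .$$
By (2), it follows that
$$\|\delta\|_{\hat\Sigma}^2+\tfrac38\lambda\|\delta_{S^c}\|_1\le\tfrac73\Gamma\lambda\|\delta\|_{\hat\Sigma}.$$
Thus $\|\delta\|_{\hat\Sigma}\le\frac73\Gamma\lambda$ and $\|\delta_{S^c}\|_1\le\frac{98}{27}\Gamma^2\lambda$. Using (2) again, $\|\delta\|_1\le2\Gamma\|\delta\|_{\hat\Sigma}+\frac32\|\delta_{S^c}\|_1\le11\Gamma^2\lambda$. ∎

## Appendix B. Proof of Theorem 2

### B.1. Two Deterministic Lemmas

For $B\subseteq S$, define
$$\gamma(B)=\sup\big\{\|v_B\|_1-\tfrac13\|v_{S^c}\|_1:\ \|v\|_\Sigma\le1\big\}\in[0,\Gamma].$$
By homogeneity, and by Definition 1 when $\|v\|_\Sigma=0$,
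$$\|v_B\|_1\le\gamma(B)\|v\|_\Sigma+\tfrac13\|v_{S^c}\|_1\qquad\text{for all }v.\tag{9}$$

**Lemma 9.** *If $B_1,\dots,B_k$ are disjoint subsets of $S$, then $\sum_i\gamma(B_i)^2\le\Gamma^2$.*

*Proof.* Take any vectors $v^i$ with $\|v^i\|_\Sigma\le1$ and $g_i:=\|v^i_{B_i}\|_1-\frac13\|v^i_{S^c}\|_1\ge0$. Let $v=\sum_i\varsigma_ig_iv^i$, where the $\varsigma_i$ are independent random signs.

For $j\in B_i$, we have $\mathbb E|v_j|\ge|\mathbb E\varsigma_iv_j|=g_i|v^i_j|$. Also $\|v_{S^c}\|_1\le\sum_ig_i\|v^i_{S^c}\|_1$ and $\mathbb E\|v\|_\Sigma^2\le\sum_ig_i^2$. Hence
$$\sum_ig_i^2\le\mathbb E\big[\|v_S\|_1-\tfrac13\|v_{S^c}\|_1\big]\le\Gamma\Big(\sum_ig_i^2\Big)^{1/2}.$$
Taking suprema over the $v^i$ completes the proof. ∎

For $F\subseteq S$, define the quadratic forms
$$q(v)=\min_{a\in\mathbb R^F}\|v+a\|_\Sigma^2,\qquad\hat q(v)=\min_{a\in\mathbb R^F}\|v+a\|_{\hat\Sigma}^2 .$$
Write $q(v,w)$ and $\hat q(v,w)$ for the associated bilinear forms.

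**Lemma 10.** *If (2) holds, then*
$$|\hat q(v,w)-q(v,w)|\le18\Gamma^2\|\hat\Sigma-\Sigma\|_{\max}\|v\|_1\|w\|_1.$$
*If $F=\emptyset$, the factor $18\Gamma^2$ may be omitted.*

*Proof.* The case $F=\emptyset$ is immediate. In general, let $a$ attain the minimum in $q(v)$. Then $-a$ is the $\Sigma$-orthogonal projection of $v$ onto $\mathbb R^F$, so $\|a\|_\Sigma\le\|v\|_\Sigma\le\|v\|_1$. Compatibility gives $\|a\|_1\le\Gamma\|v\|_1$. Likewise, by (2), the minimizer in $\hat q(v)$ has $\ell_1$ norm at most $2\Gamma\|v\|_1$.

Inserting each minimizer into the other problem gives
$$|\hat q(v)-q(v)|\le9\Gamma^2\|\hat\Sigma-\Sigma\|_{\max}\|v\|_1^2.$$
Polarization for $\|v\|_1=\|w\|_1=1$ proves the claim. ∎

### B.2. The Main Argument

Let $\mathcal G_m$ be the event that (2) and (3) hold in each of the epochs $1,\dots,m$. By Lemma 1, $\mathbb P(\mathcal G_M^c)\le2MT^{-3}\le2T^{-2}$. Write $\hat\Sigma_m$ and $\boldsymbol\epsilon_m$ for the sample second moment matrix and the noise vector of epoch $m$. Note that $\lambda_{m+1}=\lambda_m/2$, and put $\lambda_0=2\lambda_1$.

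**Step 1: the coordinates that matter in each phase.** Define the deterministic sets
$$B_0=\{j:|\theta_j|>\lambda_L\},\qquad B_r=\{j:\lambda_{(r+1)L}<|\theta_j|\le\lambda_{(r-1)L}\}\quad(r\ge1).$$
Sets whose indices have the same parity are disjoint subsets of $S$. By Lemma 9,
$$\sum_r|B_r|\le2s,\qquad\sum_r\gamma(B_r)^2\le2\Gamma^2.\tag{10}$$

Fix a phase $r$ and suppose that $\mathcal G_{rL+1}$ holds. Write $F=F_r$ and $O=(F\cup B_r)^c$. By (3), $F\subseteq S$, and so $S^c\subseteq O$. If $r\ge1$, every $j\notin F$ satisfies $|\theta_j|\le2\rho_{rL}\le\lambda_{(r-1)L}$. For every $r$, therefore,
$$\frac{\|\theta_O\|_1}{\lambda_{(r+1)L}}\le\omega_r:=\sum_{j\in S}\frac{|\theta_j|}{\lambda_{(r+1)L}}\mathbf 1\{|\theta_j|\le\lambda_{(r+1)L}\}.$$
Summing a geometric series for each $j$ gives
$$\sum_r\omega_r\le2s.\tag{11}$$

**Step 2: one epoch.** Let $m$ belong to phase $r$, and suppose that $\mathcal G_m$ holds. Define
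$$u_m=\frac{\beta_m-\theta_{F^c}}{\lambda_m},\qquad W_m=\sum_{rL<i\le m}u_i,\qquad\Lambda_m=\sum_{rL<i\le m}\frac1{\lambda_i}\le\frac2{\lambda_m}.$$
The vectors $u_m$ and $W_m$ vanish on $F$. We take $W_{rL}=0$ within this phase. By (3), $\theta_{F^c}$ is feasible in Step 2 of Definition 2, and
$$\|u_m\|_1\le2\rho_m/\lambda_m=22\Gamma^2.\tag{12}$$

Let $q$ and $\hat q_m$ be the forms of Section B.1 for $F$ and $\hat\Sigma_m$. Then $\hat q_m(v)=\|Q_m\mathbf Z_mv\|_2^2/n_m$. Since $Q_m\mathbf Z_m\theta_F=0$ and $2^{i-m}=\lambda_m/\lambda_i$,
$$Q_m(\tilde{\mathbf Y}_m-\mathbf Z_m\beta_m)=\lambda_mQ_m(\Lambda_m\boldsymbol\epsilon_m-\mathbf Z_mW_m).$$
The first-order condition at $\beta_m$, in the direction of $\theta_{F^c}$, is therefore
$$\hat q_m(W_m,u_m)+\frac{\|\beta_m\|_1-\|\theta_{F^c}\|_1}{\lambda_m}\le\frac{\Lambda_m}{n_m}\boldsymbol\epsilon_m'Q_m\mathbf Z_mu_m.\tag{13}$$
We bound its three terms separately.

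For the penalty, use convexity on $B_r\setminus F$ and the triangle inequality on $O$:
$$\frac{\|\beta_m\|_1-\|\theta_{F^c}\|_1}{\lambda_m}\ge\operatorname{sgn}(\theta_{B_r})'u_m+\|(u_m)_O\|_1-\frac{2\|\theta_O\|_1}{\lambda_m}.$$

For the noise, apply Lemma 8 to the matrix $Q_m\mathbf Z_m$ and the set $B_r$, conditionally on $\mathbf Z_m$ and the earlier epochs. This defines a variable $\tau_m$, whether or not $\mathcal G_m$ holds. By Jensen's inequality, $\mathbb E\tau_m^2/\lambda_m^2\le(|B_r|+1)/\ell$. Since $\mu=\lambda_m/12$, the right side of (13) is at most
$$\tfrac16\|(u_m)_O\|_1+\frac{2\tau_m}{\lambda_m}\hat q_m(u_m)^{1/2}\le\tfrac16\|(u_m)_O\|_1+\tfrac14\hat q_m(u_m)+\frac{4\tau_m^2}{\lambda_m^2}.$$

For the first term, put $\eta_m=\|\hat\Sigma_m-\Sigma\|_{\max}$ if $r=0$, and $\eta_m=2^L\|\hat\Sigma_m-\Sigma\|_{\max}$ if $r\ge1$. We have the identity
$$2q(W_m,u_m)=q(W_m)-q(W_{m-1})+q(u_m).$$
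By Lemma 10 and (12), it follows that
$$\hat q_m(W_m,u_m)\ge\tfrac12\big[q(W_m)-q(W_{m-1})+\hat q_m(u_m)\big]-C(m-rL)\Gamma^4\eta_m .$$

**Step 3: one phase.** Let $m^*\le M$ be the last epoch of phase $r$ for which $\mathcal G_{m^*}$ holds, and put $W=W_{m^*}$. Applying (9) to $W+a$ and minimizing over $a\in\mathbb R^F$ gives
$$-\operatorname{sgn}(\theta_{B_r})'W\le\gamma(B_r)q(W)^{1/2}+\tfrac13\|W_{S^c}\|_1\le\tfrac12\gamma(B_r)^2+\tfrac12q(W)+\tfrac13\sum_{rL<m\le m^*}\|(u_m)_{S^c}\|_1 .$$
Now sum (13) over $rL<m\le m^*$ and use the three bounds of Step 2. The terms $\frac12q(W)$ cancel. Since $S^c\subseteq O$, we obtain
$$\sum_{m}\Big[\tfrac14\hat q_m(u_m)+\tfrac12\|(u_m)_{S^c}\|_1\Big]\mathbf 1_{\mathcal G_m}\le\tfrac12\gamma(B_r)^2+4\omega_r+\sum_m\Big[\frac{4\tau_m^2}{\lambda_m^2}+C(m-rL)\Gamma^4\eta_m\Big].\tag{14}$$
Both sums here run over all epochs $m\le M$ of phase $r$. The right side is nonnegative, so (14) also holds when $\mathcal G_{rL+1}$ fails.

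**Step 4: all phases.** By (10),
$$\sum_{m\le M}\mathbb E\frac{\tau_m^2}{\lambda_m^2}\le\frac{2sL+M}\ell\le C\Gamma^2.$$
The last step uses $M\le s\ell$, $s\le\Gamma^2$, and $L\le C+\log_2s+\log_2(\Gamma^2/s)$.

By Hoeffding's lemma and the maximal inequality for sub-Gaussian variables,
$$\mathbb E\|\hat\Sigma_m-\Sigma\|_{\max}\le2\sqrt{\ell/n_m}\le2^{-m}\Gamma^{-2}.$$
Hence
$$\sum_r\sum_{m\in\text{phase }r}(m-rL)\,\mathbb E\eta_m\le\Gamma^{-2}\sum_{i\ge1}i2^{-i}\Big(1+\sum_{r\ge1}2^{L-rL}\Big)\le6\Gamma^{-2}.$$
Summing (14) over $r$, and using (10) and (11), we conclude that
$$\sum_{m\le M}\mathbb E\Big[\big(\hat q_m(u_m)+\|(u_m)_{S^c}\|_1\big)\mathbf 1_{\mathcal G_m}\Big]\le C\Gamma^2.\tag{15}$$

**Step 5: the decomposition.** Let $\mathcal H_m\supseteq\mathcal G_m$ be the event that $\mathcal G_{m-1}$ holds and that (2) holds in epoch $m$, where $\mathcal G_0$ is the sure event. It is determined by $\mathbf Z_m$ and the earlier epochs. On $\mathcal H_m$ we have $\|a\|_1\le2\Gamma\|a\|_{\hat\Sigma_m}$ for all $a\in\mathbb R^F$. So the submatrix $\mathbf Z_{m,F}$ has full column rank.

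Let $\hat a\in\mathbb R^F$ attain the minimum in $\hat q_m(u_m)$. Step 3 of Definition 2 gives $\hat\theta_m-\theta=v_m+\xi_m$, where
$$v_m=\lambda_m(u_m+\hat a),\qquad\xi_m=(\mathbf Z_{m,F}'\mathbf Z_{m,F})^{-1}\mathbf Z_{m,F}'\boldsymbol\epsilon_m\in\mathbb R^F.$$
We set $\xi_m=0$ if $F$ is empty.

On $\mathcal G_m$, (2) gives $\|v_m\|_1\le\lambda_m\big(2\Gamma\hat q_m(u_m)^{1/2}+\frac32\|(u_m)_{S^c}\|_1\big)$. With (12), this yields
$$n_m\|v_m\|_1^2\le C\sigma^2\ell\,\Gamma^2\big(\hat q_m(u_m)+\|(u_m)_{S^c}\|_1\big).$$
Now (4) follows from (15).

Next, condition on $\mathbf Z_m$ and the earlier epochs. On $\mathcal H_m$, the variable $x'\xi_m$ is sub-Gaussian with variance proxy
$$\frac{\sigma^2}{n_m}\sup_{a\in\mathbb R^F\setminus\{0\}}\frac{(x'a)^2}{\|a\|_{\hat\Sigma_m}^2}\le\frac{4\sigma^2\Gamma^2}{n_m}.$$
This proves (5).

Finally, (5) gives $n_m\mathbb E[(x'\xi_m)^2\mathbf 1_{\mathcal G_m}]\le16\sigma^2\Gamma^2$. The estimate $\hat\theta_m$ is used for at most $4n_m$ rounds. The last claim of the theorem follows from (4), together with $M\le s\ell$, $n_1\le C\Gamma^4\ell$ and $\mathbb P(\mathcal G_M^c)\le2T^{-2}$. ∎

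## Appendix C. Proofs for the Bandit Problem: Upper Bounds

**Proof of Corollary 4.** We first discard the arms of the second type. Pull each arm $N$ times, and let $\bar\theta^{(k)}$ be the least-squares estimator over the $\ell_1$ ball of radius $b$. Put $\delta_k=\bar\theta^{(k)}-\theta^{(k)}$, so that $\|\delta_k\|_1\le2b$. Write $\mathbf Z,\epsilon,\hat\Sigma$ for the data of arm $k$. The basic inequality for least squares gives $\|\delta_k\|_{\hat\Sigma}^2\le2\epsilon'\mathbf Z\delta_k/N$. For a fresh covariate vector $X$, therefore,
$$\mathbb E_X(X'\delta_k)^2\le4b\|\mathbf Z'\epsilon/N\|_\infty+4b^2\|\hat\Sigma-\mathbb E XX'\|_{\max}.$$
Take $N=\lceil C\log(dT)\rceil$ with $C$ large. By Hoeffding's inequality, with probability at least $1-1/T$, the right side is at most $p_*h^2/(16K)$ for every $k$. Markov's inequality then gives
$$\mathbb P_X\big(\max_k|X'\delta_k|>h/2\big)\le p_*/4.$$

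So a given arm maximizes $X'\bar\theta^{(k)}$ with probability at least $3p_*/4$ if it is of the first type, and at most $p_*/4$ if it is of the second. Play $N$ further rounds arbitrarily, and keep the arms that are such maximizers in at least $p_*N/2$ of them. With probability at least $1-2/T$ overall, exactly the arms of the first type are kept. This screening costs $O(\min\{T,\log(dT)\})$ regret. If one arm remains, it is always optimal.

Otherwise, stack the remaining parameters into $\theta$, and let $X_{t,k}$ contain $X_t$ in block $k$ and zeros elsewhere. Assumptions 2 and 3 hold with $d,s,b,C_0$ multiplied by at most $K$. The matrix $\Sigma_h$ is block diagonal, and its $k$th block dominates $p_*\mathbb E[X_tX_t'\mid U_k]$. Summing Definition 1 over the blocks and applying the Cauchy–Schwarz inequality shows that $\Sigma_h$ is $(S,\sqrt{Ks/p_*}/\phi)$-compatible. Theorem 3 now applies. ∎

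**Proof of Corollary 5.** Assumption 3 holds with $\alpha=1$, since $0<\Delta_{t,k}\le z$ implies $\Delta_t\le z$. Let $\Sigma^*=\mathbb E[X_{t,A_t^*}X_{t,A_t^*}']$. The margin condition gives
$$\|v\|_{\Sigma^*}\le\|v\|_{\Sigma_h}+\sqrt{C_0h}\,\|v\|_1.$$
On the cone in (1) we have $\|v\|_1\le4\|v_S\|_1$. With the stated value of $h$, this yields
$$\|v_S\|_1\le(\sqrt s/\phi)\|v\|_{\Sigma_h}+\tfrac12\|v_S\|_1.$$
So Assumption 4 holds with $\phi/2$, and the second bound of Theorem 3 applies. ∎

## Appendix D. Proofs for the Bandit Problem: Lower Bounds

Put $\bar s=s-1$. In all instances, $\theta^{(1)}=0$ and $\theta^{(2)}=(1,\beta)$ with $\beta\in\mathbb R^{d-1}$. Write $f(X)=X'\theta^{(2)}$. We reveal the reward of arm 2 in every round, which can only help the learner. The rewards of arm 1 carry no information. Throughout, (7) holds with $C$ sufficiently large.

### D.1. Reduction to a Testing Problem

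Let $V$ be a centered random vector in $[-1,1]^{d-1}$ with second moment matrix $\Sigma_V$. Let $\mathcal S$ be a random set of $\bar s$ coordinates, and let $0<\nu\le\log(2d)$. For a sign $\omega$, set
$$a=\sigma\sqrt{\nu/T},\qquad\beta=\omega a\mathbf 1_{\mathcal S},\qquad\Delta=\bar sa,\qquad p=\Delta^\alpha .$$
Condition (7) guarantees that
$$\Delta\le\min\{1/4,\sigma\},\qquad p\le1/2,\qquad p\bar s^2\nu\le1/16.\tag{16}$$

Let $\mathbb Q_\omega$ be the law of $T$ independent copies of $(V,V'\beta+\epsilon)$ with a common $\beta$, averaged over $\mathcal S$. Call the triple $(V,\mathcal S,\nu)$ *hard* if the following two conditions hold.

* **(H1)** For every value of $\mathcal S$ and every $v$, $\ \|v_{\mathcal S}\|_1\le\sqrt{\bar s}\|v\|_{\Sigma_V}+\frac14\|v_{\mathcal S^c}\|_1$.
* **(H2)** $\mathrm{TV}(\mathbb Q_+,\mathbb Q_-)\le1/4$.

**Lemma 11.** *If $(V,\mathcal S,\nu)$ is hard, then every rule satisfies*
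$$\sup_{\mathcal P_\alpha(s,d)}R_T\ge\tfrac14(\sigma^2\bar s^2\nu)^{(1+\alpha)/2}T^{(1-\alpha)/2}.$$

*Proof.* Let $G_t\sim\mathrm{Bernoulli}(p)$, a uniform sign $\varsigma_t$, and a copy $V_t$ of $V$ be independent. Define
$$X_t=(\varsigma_t,V_t)\ \text{ if }G_t=0,\qquad X_t=(0,\varsigma_t,\dots,\varsigma_t)\ \text{ if }G_t=1 .$$

*The instances belong to the class.* Condition (B1) is clear. If $G_t=0$, then $f(X_t)$ has sign $\varsigma_t$ and $|f(X_t)|\ge3/4$. If $G_t=1$, then $f(X_t)=\varsigma_t\omega\Delta$. Since $p=\Delta^\alpha$, condition (B2) holds with $C_0=2$.

Each event $U_k$ contains $\{G_t=0\}$ intersected with one value of $\varsigma_t$. Hence $\mathbb P(U_k)\ge1/4$ and
$$\mathbb E[X_tX_t'\mid U_k]\succeq\mathbb E[X_tX_t'\mathbf 1_{U_k}]\succeq\tfrac14\Sigma_0,\qquad\Sigma_0:=\operatorname{diag}(1,\Sigma_V).$$
Let $S$ be the support of $\theta^{(2)}$. On the cone in (1), condition (H1) gives $\|v_S\|_1\le\sqrt s\|v\|_{\Sigma_0}+\frac34\|v_S\|_1$. So (B3) holds with $\phi=1/8$.

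*The regret.* Take $\omega$ uniform, and draw $\mathcal S$ independently. The learner's observations can be generated from the following two samples and from randomness independent of $(\omega,\mathcal S)$:
$$\mathcal D_1=(V_t,\ V_t'\beta+\epsilon_t)_{t\le T},\qquad\mathcal D_2=\big(G_t,\ G_t(\omega\Delta+\tilde\epsilon_t)\big)_{t\le T}.$$
Here the $\tilde\epsilon_t$ are independent $N(0,\sigma^2)$ variables. Given $\omega$, the two samples are independent.

The Kullback–Leibler divergence between the two laws of $\mathcal D_2$ is $2Tp\Delta^2/\sigma^2=2p\bar s^2\nu\le1/8$. By Pinsker's inequality and (H2), the laws of the history under $\omega=\pm1$ are within total variation distance $1/2$.

The vector $X_t$ is independent of $\omega$ and of the history before round $t$. When $G_t=1$, choosing the better arm amounts to guessing $\omega$. The rule therefore errs with probability at least $1/4$, and each error costs $\Delta$. The average regret is at least $Tp\Delta/4$, which is the stated bound. ∎

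### D.2. Two Hard Designs

The first construction uses the second moment method for sparse regression [8, 12].

**Lemma 12.** *Let $g=\lfloor(d-1)/\bar s\rfloor$ and $\nu=\log(1+g/(40\bar s))$. There is a hard triple with this $\nu$ and with $\Sigma_V=\mathbb I$.*

*Proof.* Let $V$ be uniform on $\{\pm1\}^{d-1}$, so that (H1) holds. Form $\bar s$ disjoint groups of $g$ coordinates. Let $\mathcal S$ contain one uniformly chosen coordinate from each group, independently.

Let $\mathbb Q_0$ be the law with $\beta=0$. Let $(\tilde{\mathcal S},\tilde\beta)$ be an independent copy of $(\mathcal S,\beta)$ with the same $\omega$, and put $\psi=(V'\beta)(V'\tilde\beta)/\sigma^2$. Integrating out the Gaussian noise gives
$$1+\chi^2(\mathbb Q_\omega,\mathbb Q_0)=\mathbb E_{\mathcal S,\tilde{\mathcal S}}\big[(\mathbb E_Ve^\psi)^T\big].$$
By (16), $|\psi|\le1$, so $e^\psi\le1+\psi+\psi^2$. Moreover,
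$$\mathbb E_V\psi=\nu|\mathcal S\cap\tilde{\mathcal S}|/T,\qquad\mathbb E_V\psi^2\le3\bar s^2\nu^2/T^2.$$
The overlap $|\mathcal S\cap\tilde{\mathcal S}|$ is $\mathrm{Binomial}(\bar s,1/g)$. By (7),
$$1+\chi^2(\mathbb Q_\omega,\mathbb Q_0)\le\exp\Big(\frac{3\bar s^2\nu^2}T+\frac{\bar s(e^\nu-1)}g\Big)\le e^{1/20}\le1+\tfrac1{16}.$$
Hence $\mathrm{TV}(\mathbb Q_\omega,\mathbb Q_0)\le1/8$ for both signs, and (H2) follows. ∎

The second construction uses a random linear code with large dual distance; see [16] for background.

**Lemma 13.** *There are $c_\kappa>0$ and $d_\kappa$ such that, for $d\ge d_\kappa$, a hard triple exists with $\nu\ge c_\kappa\log d$.*

*Proof.* Let $D=\lfloor\log_2((d-1)/\bar s)\rfloor$ and $N=64D$. Since $d\ge s^\kappa$, for large $d$ we have $D\ge16$ and $d\le2^{2\kappa D/(\kappa-1)}$.

*Step 1: the code.* We claim that there are $\zeta_1,\dots,\zeta_N\in\mathbb F_2^D$ such that:

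* (a) $\big|N^{-1}\sum_i(-1)^{\langle c,\zeta_i\rangle}\big|\le1/4$ for every nonzero $c\in\mathbb F_2^D$;
* (b) $\sum_{i\in J}\zeta_i\ne0$ for every nonempty $J\subseteq[N]$ with $|J|\le D/16$.

Draw the $\zeta_i$ independently and uniformly. By Hoeffding's inequality, (a) fails with probability at most $2^{D+1}e^{-2D}<1/2$. There are at most $(1024e)^{D/16}\le2^{3D/4}$ sets in (b), and each has zero sum with probability $2^{-D}$. So (b) fails with probability at most $1/16$, and the claim follows.

*Step 2: the design.* Index $\bar s2^D$ of the coordinates by pairs $(l,c)\in[\bar s]\times\mathbb F_2^D$. For each $l$, independently, draw a uniform sign $\varsigma_l$ and a uniform index $i_l\in[N]$. Set
$$V_{l,c}=\varsigma_l(-1)^{\langle c,\zeta_{i_l}\rangle},$$
and set the remaining coordinates of $V$ to zero. Let $\mathcal S=\{(l,c_l):l\in[\bar s]\}$, where the $c_l$ are independent and uniform.

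The matrix $\Sigma_V$ is block diagonal. Each block $\Sigma^{(l)}$ has unit diagonal and, by (a), off-diagonal entries at most $1/4$ in absolute value. Hence
$$|v_{l,c_l}|\le|(\Sigma^{(l)}v^{(l)})_{c_l}|+\tfrac14\sum_{c\ne c_l}|v_{l,c}|\le\|v^{(l)}\|_{\Sigma^{(l)}}+\tfrac14\sum_{c\ne c_l}|v_{l,c}|.$$
Summing over $l$ and applying the Cauchy–Schwarz inequality gives (H1).

*Step 3: reduction to a Gaussian channel.* Define $\rho$ by $2\rho=2^{-16(65+2\kappa/(\kappa-1))}$, and put $\nu=\rho N/2$. Then $c_\kappa\log d\le\nu\le\log(2d)$ for some $c_\kappa>0$.

Define $y\in\{\pm1\}^{\bar sN}$ and $H\in\mathbb R^{\bar sN}$ by
$$y_{l,i}=\omega(-1)^{\langle c_l,\zeta_i\rangle},\qquad H=\sum_l\varsigma_le_{(l,i_l)}.$$
Then $V$ is a function of $H$, and $V'\beta=aH'y$. Also $\mathbb EHH'=\mathbb I/N$ and $\|H\|_2^2=\bar s$.

Let $\mathbf H$ be the matrix whose rows are $T$ independent copies of $H$. Then $\mathbb E\|\mathbf H'\mathbf H-(T/N)\mathbb I\|_F^2\le T\bar s^2$, where $\|\cdot\|_F$ is the Frobenius norm. By Markov's inequality and (7), the event $\mathbf H'\mathbf H\preceq(2T/N)\mathbb I$ fails with probability at most $\bar s^2N^2/T\le1/8$.

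Let $o\sim N(\sqrt\rho\,y,\mathbb I)$. On the event above, $a\rho^{-1/2}\mathbf Ho$ is Gaussian with mean $a\mathbf Hy$ and covariance $(a^2/\rho)\mathbf H\mathbf H'\preceq\sigma^2\mathbb I$. Adding independent Gaussian noise to it reproduces the responses. Writing $\mathbb O_\omega$ for the law of $o$ averaged over $\mathcal S$, we obtain
$$\mathrm{TV}(\mathbb Q_+,\mathbb Q_-)\le\tfrac18+\mathrm{TV}(\mathbb O_+,\mathbb O_-).$$

*Step 4: the channel hides the sign.* Let $\mathbb O_0$ be the law of $o$ when $y$ is uniform on the cube. The laws $\mathbb O_\omega$ and $\mathbb O_0$ are products over $l$. For a single $l$, which we drop from the notation, the likelihood ratio is
$$\mathbb E_c\prod_{i=1}^N\big(1+y_i\tanh(\sqrt\rho\,o_i)\big)=\sum_{J:\ \sum_{i\in J}\zeta_i=0}\omega^{|J|}\prod_{i\in J}\tanh(\sqrt\rho\,o_i).$$
Under $\mathbb O_0$, the variables $\tanh(\sqrt\rho\,o_i)$ are independent and centered, with second moment at most $\rho(1+\rho)\le2\rho$. The terms of the sum are therefore orthogonal. By (b), the chi-squared divergence for one block is at most
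$$2^N(2\rho)^{D/16}=2^{-D}\,2^{-2\kappa D/(\kappa-1)}\le\frac1{100d}.$$
There are at most $d$ blocks, so $\chi^2(\mathbb O_\omega,\mathbb O_0)\le e^{1/100}-1\le1/64$. Hence $\mathrm{TV}(\mathbb O_+,\mathbb O_-)\le1/8$, and (H2) follows. ∎

### D.3. Proof of Theorem 6

*Part 1.* If $\kappa>2$, use Lemmas 11 and 12. Here $g/\bar s\ge d/(2s^2)\ge d^{1-2/\kappa}/2$, so $\nu$ is at least a constant multiple of $\log d$. The proof of Lemma 11 shows that $\mathbb E[X_tX_t'\mid U_k]\succeq\mathbb I/4$ for these instances.

If $\kappa\le2$ and $d\ge d_\kappa$, use Lemmas 11 and 13. If $\kappa\le2$ and $d<d_\kappa$, use Lemmas 11 and 12; in this case $\nu/\log d$ is bounded below by a constant depending only on $\kappa$.

*Part 2.* Following [11, 15], we use van Trees' inequality [10] in this form. Suppose that a scalar parameter has a continuously differentiable prior density on an interval, vanishing at the endpoints, with Fisher information $I_0$. Suppose that the data come from a Gaussian linear model with Fisher information $I_1$. Then every estimator has Bayes mean-squared error at least $1/(I_0+I_1)$.

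Let $X_t=(X_{t,0},V_t)$, where $X_{t,0}$ is uniform on $[-1,1]$ and $V_t$ is independent and uniform on $\{\pm1\}^{d-1}$. Let the first $\bar s$ coordinates of $\beta$ be independent, with density $8\bar s\cos^2(4\pi\bar sz)$ on $|z|\le1/(8\bar s)$. Set the other coordinates to zero. This prior density has $I_0=64\pi^2\bar s^2$.

The variable $f(X_t)$ has density at most $1/2$, so (B2) holds. Since $|V_t'\beta|\le1/8$, the events $U_2$ and $U_1$ contain $\{X_{t,0}>3/8\}$ and $\{X_{t,0}<-3/8\}$, respectively. It follows that $\mathbb P(U_k)\ge5/16$ and $\mathbb E[X_tX_t'\mathbf 1_{U_k}]\succeq\mathbb I/7$. So the instances belong to $\mathcal P_1(s,d)$, and to the subclass in the theorem.

Let $\bar\beta_t$ be the posterior mean of $\beta$ before round $t$. The Bayes-optimal action is arm 2 exactly when $X_{t,0}+V_t'\bar\beta_t>0$. Integrating over $X_{t,0}$ shows that its expected regret is
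$$\tfrac14\mathbb E\big(V_t'(\bar\beta_t-\beta)\big)^2=\tfrac14\mathbb E\|\bar\beta_t-\beta\|_2^2 .$$
Apply van Trees' inequality to each of the $\bar s$ coordinates, conditionally on the others, with $I_1=(t-1)/\sigma^2$. The Bayes regret of every rule is then at least
$$\frac{\bar s}4\sum_{t=1}^T\frac{\sigma^2}{t-1+64\pi^2\sigma^2\bar s^2}\ge\frac{\sigma^2\bar s}4\log\Big(1+\frac T{64\pi^2\sigma^2\bar s^2}\Big)\ge\frac{\sigma^2s}{16}\log T.$$
The last step uses (7), which gives $64\pi^2\sigma^2\bar s^2\le\sqrt T$. ∎
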